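\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{mthm}{Main Theorem}[section]
\newtheorem{prp}[mthm]{Proposition}
\newtheorem{lem}[mthm]{Lemma}
\newtheorem{cor}[mthm]{Corollary}
\newtheorem{qst}[mthm]{Question}
\theoremstyle{definition}
\newtheorem{exa}[mthm]{Example}
\newtheorem{rmk}[mthm]{Remark}
\newtheorem{con}[mthm]{Construction}
\newtheorem{ipg}[mthm]{}
\numberwithin{equation}{mthm}

\newcommand{\kk}{\mathsf{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\lo}{\otimes^{\mathbf L}}
\newcommand{\ov}{\overline}
\newcommand{\D}{\mathsf{D}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\ZZ}{\operatorname{Z}}
\newcommand{\Po}{\operatorname{P}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\mathbf{R}\!\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
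\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\pr}{\operatorname{pr}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Prescribed Bass numbers]{Prescribed Bass numbers in the minimal
injective resolution of a local ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bass numbers $\mu^i$ of a non-Gorenstein local ring of depth $d$
grow exponentially, and for several families of rings they are known
to increase. We determine, up to an additive constant, which sequences
occur as $\mu^d,\dots,\mu^{d+n}$. Their alternating partial sums are
always at least $-1$, and every sequence of positive integers whose
alternating partial sums, after the first, are at least $3n+6$ does
occur. We also show that the Bass numbers of a ring of dimension $19$
can drop by an arbitrarily large factor in an arbitrarily high degree.
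\end{abstract}

\maketitle

\section{Introduction}

\noindent Rings in this paper are commutative and noetherian. Let $R$
be a local ring with residue field $\kk$ and depth $d$. The sizes of
the terms in its minimal injective resolution are measured at the
maximal ideal by the \emph{Bass numbers}
$\mu^i(R)=\rank_\kk\Ext^i_R(\kk,R)$. They vanish for $i<d$, and unless
$R$ is Gorenstein they are positive for all $i\ge d$.

Jorgensen and Leuschke \cite{JL} began the study of their growth for
Cohen--Macaulay rings. The Main Theorem of Christensen, Striuli, and
Veliche \cite{CSV} says that the sequence $\{\mu^i(R)\}_{i\ge d}$ is
increasing and grows exponentially for five families of
non-Gorenstein rings: Golod rings, with an explicit exception;
non-Golod fiber products; artinian rings with a socle element outside
$\m^2$; rings with $\m^3=0$; and Teter rings. Avramov \cite{Av} treated
rings of embedding codepth at most $3$, and Kimura \cite{Ki} proved
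$\mu^{d+1}(R)>\mu^d(R)$ for non-Gorenstein Cohen--Macaulay rings that
are generically Gorenstein.

One half of the conclusion in \cite{CSV} is now known to need no
hypothesis. Lyle \cite{Ly} proved that the Bass numbers of every
non-Gorenstein local ring grow exponentially. He also showed that
$\mu^{i+q}(R)>2\mu^i(R)$ holds for some $q$, depending on $R$, and all
$i\ge d$. The other half concerns consecutive terms; see
\cite[1.3]{CSV} and \cite[4.2]{Av}.

\begin{qst}\label{qst}
Is the Bass sequence of a non-Gorenstein local ring non-decreasing? If
it increases from some step on, how late can that step be?
\end{qst}

\noindent Betti numbers of arbitrary modules need not be eventually
non-decreasing \cite{TP}, but the examples there have polynomial
growth, so they do not bear on this question.
\begin{equation*}
*\,*\,*
\end{equation*}
We describe the possible initial behavior of the Bass numbers of all
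local rings at once, up to an additive constant. Given integers
$b_0,\dots,b_n$, set
\[
\chi_i=b_i-b_{i-1}+\dots+(-1)^ib_0 \quad\text{for } 0\le i\le n.
\]

\begin{mthm}\label{main}
Let $n\ge1$ and $d\ge 0$ be integers, and let $\kk$ be a field.
\begin{enumerate}
\item If $R$ is a local ring of depth $d$ and $b_i=\mu^{d+i}(R)$ for
$0\le i\le n$, then $b_0\ge1$ and $\chi_i\ge-1$ for $1\le i\le n$.
\item If $b_0\ge1$ and $\chi_i\ge 3n+6$ for $1\le i\le n$, then there
is a complete local $\kk$-algebra $R$ of depth $d$ with
\[
\mu^{d+i}(R)=b_i\quad\text{for } 0\le i\le n.
\]
\item For all integers $p\ge3$ and $\lambda\ge1$ there is a complete
local $\kk$-algebra $R$ of depth $0$ and dimension $3n+16$ with
\[
\mu^{i}(R)>\lambda\,\mu^{i+1}(R)\quad\text{for } p\le i<p+n.
\]
\end{enumerate}
\end{mthm}

Part (1) is a standard count of lengths. Part (2) shows that it
accounts, up to constant terms, for every linear inequality that holds
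among the first Bass numbers of all local rings; see
Corollary~\ref{linear}. As one has
$b_{i+1}-b_i=\chi_{i+1}-\chi_{i-1}$, the differences
$\mu^{d+i+1}-\mu^{d+i}$ for $1\le i<n$ can be any integers.

\begin{exa}
There is a local ring whose Bass sequence begins $100,112,24$.
\end{exa}

The degrees controlled by part (2) lie below the dimension of the
ring. Above the dimension, the Bass numbers are the Betti numbers of a
module, by Foxby \cite{Fx}, and one might expect better behavior
there. Part (3) rules that out. Already in dimension $19$ there is no
bound on the degree in which a drop occurs, nor on its size. Thus no
bound in terms of the dimension answers the second part of
Question~\ref{qst}.

Two problems are not settled here. Each of our rings is shown to have
only finitely many drops, and we have not been able to decide whether
the Bass numbers of every non-Gorenstein ring are \emph{eventually}
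increasing. Also, our rings are not Cohen--Macaulay, so the question
from \cite{JL}, whether $\mu^{d+1}\le\mu^d$ forces a Cohen--Macaulay
ring to be Gorenstein, is untouched.
\begin{equation*}
*\,*\,*
\end{equation*}
The rings have the form $R=S\oplus N$, where $S$ is Gorenstein and
$N^3=0$. The module $N$ is built by prescribing the beginning of its
dual complex. The multiplication is then chosen so that, in a range of
degrees, the dualizing complex of $R$ agrees with a complex extended
from $S$. The device that keeps $N$ small goes back to Bruns
\cite{Br}, and modules and rings with prescribed local cohomology were
constructed by Evans and Griffith \cite{EG}. For Betti numbers of
modules over regular local rings, Berkesch, Erman, Kummini, and Sam
\cite{BEKS} proved an analogue of parts (1) and (2), up to scaling and
limits.

Section~\ref{sec:sums} proves part (1). Sections \ref{sec:split} and
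\ref{sec:rings} contain the construction, and Section~\ref{sec:bass}
derives parts (2) and (3) from it. Part (3) also needs certain modules
over artinian complete intersections; they are produced in the
Appendix.

\section{Alternating sums}\label{sec:sums}

\noindent This section fixes notation and proves part (1) of the Main
Theorem.

\begin{ipg}\label{notation}
Complexes are indexed homologically. We write $\ZZ_i(P)$ for the cycles
in degree $i$ and $P_{\le c}$ for the subcomplex of terms of degree at
most $c$. A \emph{free complex} is a complex of finitely generated free
modules, not necessarily bounded. Over a local ring $S$ with residue
field $\kk$ it is \emph{minimal} if its differential vanishes modulo
the maximal ideal. For a complex $Z$ with finitely generated homology
we set $\beta^S_i(Z)=\rank_\kk\HH_i(\kk\lo_SZ)$ and
$\Po^S_Z(t)=\sum_i\beta^S_i(Z)t^i$.

Let $D$ be a dualizing complex for $R$, normalized by
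$\RHom_R(\kk,D)\simeq\kk$. The isomorphisms
$\RHom_R(\kk,R)\simeq\RHom_R(\kk\lo_RD,D)\simeq\Hom_\kk(\kk\lo_RD,\kk)$
give
\begin{equation}\label{bassbetti}
\mu^i(R)=\beta_i^R(D)\quad\text{for all } i.
\end{equation}
\end{ipg}

\begin{prp}\label{necessary}
For every local ring $R$ and every $i$ one has
$\sum_{l\le i}(-1)^{i-l}\mu^l(R)\ge-1$.
\end{prp}

\begin{proof}
We may assume that $R$ is complete. Let $F$ be the minimal free
resolution of $D$ and $\p$ a minimal prime. The homology of $F_\p$ is a
single module, the injective envelope of the residue field of $R_\p$,
and its length is $\ell(R_\p)$. By \eqref{bassbetti} and additivity of
length,
\[
\ell(R_\p)\sum_{l\le i}(-1)^{i-l}\mu^l(R)
=\ell(\partial F_{i+1})_\p+\sum_{l\le i}(-1)^{i-l}\ell(\HH_l(F_\p))
\ge-\ell(R_\p).\qedhere
\]
\end{proof}

\section{Complexes that split on the punctured spectrum}\label{sec:split}

\noindent In this section and the next, $Q=\kk[[y_1,\dots,y_L]]$ has
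maximal ideal $\n$ and $L\ge2$. Further, $A$ is an artinian Gorenstein
local $\kk$-algebra with residue field $\kk$, and $S=A\otimes_\kk Q$.
Thus $S$ is a Gorenstein local ring of dimension $L$ with irreducible
spectrum; its maximal ideal is denoted $\m_S$. For part (2) of the Main
Theorem only the case $A=\kk$ is needed.

We write $Z^\dagger=\RHom_S(Z,\Sigma^LS)$. This is a duality on
complexes with finitely generated homology. Since $S$ has finite
injective dimension, one has $P^\dagger=\Hom_S(P,\Sigma^LS)$ for every
free complex $P$, bounded or not.

\begin{ipg}\label{split}
A free complex $P$ is \emph{split below $c$} if, for every prime
$\p\ne\m_S$, the complex $P_\p$ is the direct sum of a contractible
complex and a complex concentrated in degrees at least $c$.

In that case $\HH_i(P)$ has finite length for $i<c$, the complex
$P_{\le c}$ is split below $c$, and $\ZZ_c(P)$ is locally free of
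constant rank on the punctured spectrum. If also $\HH_c(P)$ has finite
length, then $P$ is split below $c+1$, and
\[
\rank\ZZ_{c+1}(P)=\rank P_{c+1}-\rank\ZZ_c(P).
\]
\end{ipg}

The first lemma is Forster's argument \cite{Fo}, run on the punctured
spectrum.

\begin{lem}\label{forster}
Let $Z$ be a finitely generated $S$-module that is locally free of rank
$\rho$ on the punctured spectrum. Every submodule $Z'$ of finite
colength contains $\rho+L-1$ elements that generate a submodule of
finite colength in $Z$.
\end{lem}

\begin{proof}
For a finitely generated module $W$ of positive dimension, let
$b(W)\ge1$ be the maximum of $\beta_0^{S_\p}(W_\p)+\dim S/\p-1$ over the
primes $\p\neq\m_S$ in its support. A prime $\p$ that attains the
maximum is minimal in the closed set where $W$ needs at least
$\beta_0^{S_\p}(W_\p)$ generators, so there are finitely many such
primes. By prime avoidance, some $w\in W$ is part of a minimal
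generating set at each of them. Then $W/Sw$ has finite length or
$b(W/Sw)<b(W)$. Now start from $W=Z'$, which has finite length or
satisfies $b(Z')=\rho+L-1$.
\end{proof}

\begin{lem}\label{T}
Let $\chi_0\ge1$ and $\chi_1,\dots,\chi_n\ge L-1$ be integers, and set
$\chi_{-1}=0$. There is a bounded minimal free $Q$-complex $T$ in
non-negative degrees, with homology of finite length, such that
$\rank T_i=\chi_i+\chi_{i-1}$ for $0\le i\le n$.
\end{lem}

\begin{proof}
Set $T_0=Q^{\chi_0}$. Suppose that $T_{\le i}$ is constructed for some
$i<n$, that it is split below $i$, and that $\ZZ_i(T)$ has rank
$\chi_i$. By Lemma~\ref{forster} there is a map
$Q^{\chi_i+\chi_{i+1}}\to\n\ZZ_i(T)$ with cokernel of finite length.
Take it as the next differential; by \ref{split} the induction
continues. Finish by attaching the minimal free resolution of
$\n\ZZ_n(T)$.
\end{proof}

\begin{lem}\label{module}
Let $P$ be a free $S$-complex that is split below $L$, with $P_i=0$ for
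$i>L$ and $\HH_i(P)=0$ for $i<0$. Then $P^\dagger$ is a free resolution
of a module.
\end{lem}

\begin{proof}
The complex $P^\dagger$ is concentrated in non-negative degrees, and it
is built from the complexes $(\Sigma^i\HH_i(P))^\dagger$ with
$0\le i\le L$. For $i<L$ the module $\HH_i(P)$ has finite length, so
this complex has homology only in degree $-i$. For $i=L$ it has
homology only in non-positive degrees.
\end{proof}

We shall complete a given complex to one that satisfies
Lemma~\ref{module}. It is essential that the last $s$ terms of the
completion are covered by a complex that is chosen in advance.

\begin{ipg}\label{G}
Fix integers $1\le s<L$ and $q\ge1$, and let $K$ be the Koszul complex
over $Q$ on $y_1^q,\dots,y_L^q$. Set
\[
G=\bigoplus_{i=L-s}^{L-1}\bigl(\Sigma^iK_{\le L-i}\bigr)^{e_i},
\]
and let $G'$ be the graded submodule spanned by the terms $K_j$ with
$j\ge1$. The multiplicities $e_i$ are defined recursively by
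\[
r_{L-s}=L-1,\qquad e_i=r_i+L-1,\qquad r_{i+1}=\rank G'_{i+1}-r_i.
\]
This makes sense, as $G'_{i+1}$ involves only $e_{L-s},\dots,e_i$, and
the numbers depend only on $L$ and $s$. Write $G_S=S\otimes_QG$ and
$G'_S=S\otimes_QG'$.

Set $F=\Hom_Q(G\oplus G,\Sigma^LQ)$ and
$V=\Hom_Q(G'\oplus G',\Sigma^LQ)$, where $V$ has zero differential.
Restriction is a surjection of graded modules $\pr\colon F\to V$. The
complex $F$ lies in degrees $0,\dots,s$ and its differential has
entries in $\n^q$, while $V$ lies in degrees $0,\dots,s-1$. By
Lemma~\ref{module} the complex $S\otimes_QF$ resolves an $S$-module
$Y$, which is locally free on the punctured spectrum.
\end{ipg}

\begin{lem}\label{extend}
Let $c<L-s$, and let $B$ be a minimal free $S$-complex that is split
below $c$ and zero in degrees above $c$. Let $f\colon B\to W$ be a
chain map, where $\HH_i(W)$ has finite length for $i<L$.

There is a minimal free complex $P$, split below $L$ and zero in
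degrees above $L$, with $P_{\le c}=B$. Moreover, there are an extension
$f\colon P\to W$ and a chain map $g\colon G_S\to P$ with the following
properties.
\begin{enumerate}
\item[(a)] $g$ maps $(G'_S)_i$ isomorphically onto $P_i$ for $i>L-s$.
\item[(b)] $fg$ is null-homotopic.
\item[(c)] The total rank of $P/B$ is bounded in terms of $L$, $s$,
$c$, and $\rank B_c$.
\end{enumerate}
\end{lem}

\begin{proof}
Start with $P=B$, and enlarge it for $i=c,\dots,L-1$ in turn. At step
$i$ the complex is split below $i$; let $\rho$ be the rank of
$\ZZ_i(P)$. The elements $z\in\m_S\ZZ_i(P)$ for which $f(z)$ is a
boundary form a submodule of finite colength in $\ZZ_i(P)$. By
Lemma~\ref{forster} choose $\rho+L-1$ such elements $z_l$ that generate
a submodule of finite colength, and write $f(z_l)=\partial w_l$.

If $i<L-s$, adjoin for each $l$ a basis element of degree $i+1$ with
boundary $z_l$, and let $f$ send it to $w_l$. Now $P$ is split below
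$i+1$, and $\ZZ_{i+1}(P)$ has rank $L-1$. As $c<L-s$, at least one step
is of this kind. Hence one has $\rho=r_{L-s}$ at step $L-s$.

If $i\ge L-s$, then $\rho=r_i$ by induction, so there are $e_i$
elements $z_l$. For each of them form the pushout of
\[
P\longleftarrow\Sigma^iS\longrightarrow S\otimes_Q\Sigma^iK_{\le L-i}.
\]
Here the left map sends $1$ to $z_l$ and the right map is the inclusion
of $K_0$. The induced maps from the Koszul complexes to the new complex
$P$ are components of $g$. Let $\sigma$ be the map of degree $1$ from
$S\otimes_Q\Sigma^iK_{\le L-i}$ to $W$ that sends $1$ to $w_l$ and
vanishes on $K_{\ge1}$. The null-homotopic chain map
$\partial\sigma+\sigma\partial$ sends $1$ to $f(z_l)$, so it extends
$f$ to the pushout.

The new complex is minimal and unchanged in degrees at most $i$. The
elements $y_j^qz_l$ have become boundaries, so $P$ is split below
$i+1$. Moreover $P_{i+1}\cong(G'_S)_{i+1}$, whence $\ZZ_{i+1}(P)$ has
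rank $r_{i+1}$. After the last step, (a)--(c) hold by construction.
\end{proof}

\begin{lem}\label{theta}
Let $T$ be a bounded free $Q$-complex in non-negative degrees with
homology of finite length. For $q\gg0$ there is a chain map
$\theta\colon F\otimes_QT\to V\otimes_QT$ that is congruent to
$\pr\otimes T$ modulo $\n$.
\end{lem}

\begin{proof}
As $\HH(T)$ has finite length, the Artin--Rees lemma gives an integer
$a$ such that, for all $j\ge0$, every cycle in $\n^{j+a}T$ lies in
$\partial(\n^jT)$. The same then holds in $V\otimes_QT$. Let $u$ be the
top degree of $T$, and take $q>a(s+u)$. The map $\theta'=\pr\otimes T$
commutes with the differentials modulo $\n^q$.

Set $\theta_0=\theta'_0$. Suppose that $\theta$ is defined in degrees at
most $i$, commutes with the differentials there, and is congruent to
$\theta'$ modulo $\n^{q-ai}$. For a basis element $v$ of degree $i+1$,
the element $\theta(\partial v)-\partial\theta'(v)$ is a cycle in
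$\n^{q-ai}(V\otimes_QT)$. Write it as $\partial w$ with
$w\in\n^{q-a(i+1)}(V\otimes_QT)$, and set $\theta(v)=\theta'(v)+w$.
\end{proof}

\section{Rings with an ideal of cube zero}\label{sec:rings}

\noindent In this section we assume $L\ge3s+1$. For an $S$-complex $Z$
we abbreviate $\HH(\kk\lo_SZ)$ to $\ov Z$, and we use the same notation
for morphisms.

\begin{con}\label{con}
Let $T\neq0$ be a bounded minimal free $Q$-complex in non-negative
degrees with homology of finite length, and choose $q$ and $\theta$ by
Lemma~\ref{theta}. Let $C\ne0$ be a finitely generated $A$-module. Its
minimal injective resolution $U$ is a minimal free $A$-complex in
non-positive degrees. Set
\[
J=T\otimes_\kk U,\qquad B=J_{\le s},\qquad
B'=(V\otimes_QJ)_{\le2s}.
\]
The complex $J$ is a minimal free $S$-complex. It is bounded above, it
is contractible at every non-maximal prime, and it has no homology in
negative degrees. As $F$ lies in degrees at most $s$, the chain map
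$\theta\otimes U\colon F\otimes_QJ\to V\otimes_QJ$ restricts to a chain
map $F\otimes_QB\to B'$.

\emph{The modules.} Apply Lemma~\ref{extend} to $B'\to0$, with
$c=2s$. This gives $P'\supseteq B'$ and $g'\colon G_S\to P'$. Set
$W=\Hom_Q(F,P')$. At a non-maximal prime, $S\otimes_QF$ and $P'$ are
homotopy equivalent to free modules in degrees $0$ and $L$,
respectively. Hence $\HH_i(W)$ has finite length for $i<L$. Apply
Lemma~\ref{extend} again, with $c=s$, to the map $f\colon B\to W$
adjoint to $F\otimes_QB\to B'\subseteq P'$. This gives $P\supseteq B$,
a map $g\colon G_S\to P$, and an extension $f\colon P\to W$.

By Lemma~\ref{module}, the complexes $P'^\dagger$ and $P^\dagger$ are
minimal free resolutions of modules $X$ and $M$. Thus
$X^\dagger\simeq P'$ and $M^\dagger\simeq P$. Set $N=X\oplus M$, and let
$h\colon N\to Y$ be the map induced by $g'^\dagger\oplus g^\dagger$.

\emph{The multiplication.} There are isomorphisms, natural in $M$,
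\[
\Hom_S(X\otimes_SY,M)\cong\Hom_{\D(S)}(X\lo_SY,M)
\cong\Hom_{\D(S)}(Y\lo_SM^\dagger,X^\dagger).
\]
The first holds because $M$ is a module. The second is duality and
adjunction; note that $Y$ has finite projective dimension. Let
$\pi\colon X\otimes_SY\to M$ correspond to the map $F\otimes_QP\to P'$
adjoint to $f$. By naturality and Lemma~\ref{extend}(b) one has
\begin{equation}\label{hpi}
h\pi=0.
\end{equation}
For elements $u=(x,m)$ and $u'=(x',m')$ of $N$ define
\begin{equation}\label{product}
uu'=\pi(x'\otimes h(u))+\pi(x\otimes h(u'))\in M.
\end{equation}
This product is $S$-bilinear and commutative. The element $uu'$ has no
component in $X$, and it is killed by $h$, by \eqref{hpi}. Therefore
all triple products vanish, and
\[
R=S\oplus N
\]
is a module-finite local $S$-algebra with $N^3=0$. It is complete of
dimension $L$.

The complex $D=\RHom_S(R,\Sigma^LS)$ is a normalized dualizing complex
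for $R$. Over $S$ one has $D\simeq\Sigma^LS\oplus P'\oplus P$. In
particular $\HH_0(D)\neq0$ if $T_0\ne0$, and then $R$ has depth $0$. The
inclusion $B\to P\to D$ extends to a morphism of $R$-complexes
\[
\psi\colon R\lo_SB\longrightarrow D.
\]
\end{con}

\begin{prp}\label{key}
In Construction~\ref{con} the following hold.
\begin{enumerate}
\item[(a)] The composite
$N\lo_SJ\xrightarrow{h\otimes J}F\otimes_QJ\to V\otimes_QJ$ induces a
surjection $\ov N\otimes_\kk\ov J\to\ov{V\otimes_QJ}$ with kernel
$\ov N_{\ge s}\otimes_\kk\ov J$.
\item[(b)] Over $S$ one has $R\lo_SB\simeq B\oplus(N\lo_SB)$ and
$\psi=\psi_0+\psi_1$. Here $\psi_0$ is the direct sum of the inclusion
$B\to P$ and the composite
\[
N\lo_SB\xrightarrow{h\otimes B}F\otimes_QB\longrightarrow B'
\longrightarrow P',
\]
and $\psi_1$ factors through $\Sigma^LS\oplus G_S\oplus G_S$.
\end{enumerate}
\end{prp}

\begin{proof}
(a): By Lemma~\ref{extend}(a), the map
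$\ov N\to\ov Y\to\kk\otimes_QV$ induced by $h$ and $\pr$ is bijective in
degrees less than $s$. In higher degrees its target is zero. Let $F^C$
be the minimal free resolution of $C$. The quasi-isomorphism $F^C\to U$
identifies $\theta\otimes U$ with $\theta\otimes F^C$. The latter is a
map of bounded below minimal free complexes, and it is congruent to
$\pr\otimes T\otimes F^C$ modulo $\m_S$. The claim follows.

(b): Let $I$ be an injective resolution of $\Sigma^LS$, and let
$\tau\colon R\to M$ be the projection. The $R$-linear extension of
$M^\dagger\to D$ is induced by the chain map
\[
R\otimes_S\Hom_S(M,I)\to\Hom_S(R,I),\qquad
r\otimes\varphi\mapsto\bigl(r'\mapsto\varphi\tau(rr')\bigr).
\]
For $r=1$ this is the inclusion of $M^\dagger$. For $r=u=(x,m)\in N$ and
$r'=a+u'$, with $a\in S$ and $u'=(x',m')\in N$, formula \eqref{product}
gives
\[
\tau(rr')=\pi(x'\otimes h(u))+\bigl[\,am+\pi(x\otimes h(u'))\,\bigr].
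\]
By the definition of $\pi$, the first term induces the composite
displayed in (b). The bracket depends on $r'$ only through
$(a,h(u'))\in S\oplus Y$. Hence the morphism that it induces factors
through $(S\oplus Y)^\dagger\simeq\Sigma^LS\oplus G_S\oplus G_S$.
\end{proof}

To pass from Betti numbers over $S$ to Betti numbers over $R$ we use a
standard estimate.

\begin{lem}\label{change}
For every $R$-complex $Z$ with degreewise finitely generated and
bounded below homology, there is a coefficient-wise inequality
\[
\Po^R_Z(t)\preccurlyeq\frac{\Po^S_Z(t)}{1-t\Po^S_N(t)}.
\]
\end{lem}

\begin{proof}
Complete the multiplication map to a triangle
$Z'\to R\lo_SZ\to Z\to\Sigma Z'$ of $R$-complexes. It splits over $S$,
so there one has $Z'\simeq N\lo_SZ$. Hence
$\Po^R_Z\preccurlyeq\Po^S_Z+t\Po^R_{Z'}$ and
$\Po^S_{Z'}=\Po^S_N\Po^S_Z$. Iterate.
\end{proof}

\section{Bass numbers}\label{sec:bass}

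\noindent We now prove parts (2) and (3) of the Main Theorem.

\begin{proof}[Proof of Main Theorem~\ref{main}(2)]
Adjoining $d$ power series variables raises the depth by $d$ and shifts
the Bass numbers by $d$, so we may assume $d=0$. Set $s=n+2$ and
$L=3s+1=3n+7$. By Lemma~\ref{T} there is a complex $T$ with
$\rank T_i=b_i$ for $0\le i\le n$. Apply Construction~\ref{con} with
$A=C=\kk$, so that $J=T$.

All the complexes involved are now bounded minimal free complexes. In
degrees at most $s$, the complexes $B$ and $P$ agree with $T$, while
$B'$ and $P'$ agree with $V\otimes_QT$. The complex
$\Sigma^LS\oplus G_S\oplus G_S$ lies in degrees at least $L-s>s$. Thus
Proposition~\ref{key} shows that $\ov\psi$ is bijective in degrees less
than $s$.

It follows that $\beta_i^S(\Cone\psi)=0$ for $i\le n+1$. By
Lemma~\ref{change} the same holds over $R$. Now \eqref{bassbetti} gives
\[
\mu^i(R)=\beta_i^R(D)=\beta^R_i(R\lo_SB)=b_i
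\quad\text{for } 0\le i\le n.\qedhere
\]
\end{proof}

\begin{cor}\label{linear}
Let $c_0,\dots,c_n$ be real numbers. The sums
$\sum_ic_i\,\mu^{d+i}(R)$ are bounded below, as $R$ ranges over the
local rings of depth $d$, if and only if the linear form
$\sum_ic_ib_i$ is a non-negative combination of $\chi_0,\dots,\chi_n$.
\end{cor}

\begin{proof}
The forms $\chi_i$ are a basis for the linear forms in $b_0,\dots,b_n$.
By part (1) each of them is bounded below. By part (2) each of them can
be made arbitrarily large while the others are kept fixed.
\end{proof}

In the next proof the data depend on a parameter $\nu$, and $O(1)$
denotes a quantity that is bounded independently of $\nu$. A family of
linear maps is \emph{nearly bijective} if the kernels and cokernels
have rank $O(1)$. If two of the families $\alpha$, $\beta$, and
$\beta\alpha$ are nearly bijective, then so is the third. The property
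is also preserved under addition of maps of rank $O(1)$.

\begin{proof}[Proof of Main Theorem~\ref{main}(3)]
Set $p'=p-3$, $s=n+5$, and $L=3s+1=3n+16$. Put $\kappa=\lambda+1$. By
Lemma~\ref{T} fix a complex $T$ with
\[
\chi_i=L\kappa^{\,n+3-i}\quad\text{for } 0\le i\le n+3.
\]
Let $u$ be its top degree. Proposition~\ref{bump} provides, for each
$\nu\ge1$, a ring $A$ and a module $C$ with
\begin{equation}\label{Cnu}
\begin{aligned}
\beta^A_{p'+i}(C)&=\tbinom2i\nu+O(1)&&\text{for } -p'\le i\le s,\\
\rank U_{-l}&=O(1)&&\text{for } 0\le l\le p'+s+u.
\end{aligned}
\end{equation}
Apply Construction~\ref{con} to $T$ and $C$.

By \eqref{Cnu} one has $\rank J_i=O(1)$ for $i\ge-p'-s$. Together with
Lemma~\ref{extend}(c) this has two consequences. First, the complexes
\[
J/B,\qquad (V\otimes_QJ)/B',\qquad P/B,\qquad P'/B',\qquad
\Sigma^LS\oplus G_S\oplus G_S
\]
are bounded free complexes in positive degrees, of total rank $O(1)$.
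Second,
\begin{equation}\label{Nsmall}
\beta^S_j(N)=\rank P_{L-j}+\rank P'_{L-j}=O(1)
\quad\text{for } j\le p'+s.
\end{equation}
Therefore, in degrees less than $p'+s$, each of the maps
\[
\ov B\to\ov J,\quad \ov B\to\ov P,\quad \ov{B'}\to\ov{P'},\quad
\ov{B'}\to\ov{V\otimes_QJ},\quad
\ov N\otimes_\kk\ov B\to\ov N\otimes_\kk\ov J
\]
is nearly bijective.

One has $\Po^S_J=\Po^Q_T\Po^A_C$, so $\beta_i^S(J)=O(1)$ for $i<p'$. By
\eqref{Nsmall} and Proposition~\ref{key}(a), the map
$\ov N\otimes_\kk\ov J\to\ov{V\otimes_QJ}$ is then nearly bijective in
degrees less than $p'+s$. The two composites
\[
N\lo_SB\to B'\to V\otimes_QJ\quad\text{and}\quad
N\lo_SB\to N\lo_SJ\to V\otimes_QJ
\]
agree, so $\ov N\otimes_\kk\ov B\to\ov{B'}$ is nearly bijective in the
same degrees. By Proposition~\ref{key}(b), so is $\ov\psi$.

It follows that $\beta_i^S(\Cone\psi)=O(1)$ for $i<p'+s$. By
Lemma~\ref{change} and \eqref{Nsmall} the same holds over $R$. Thus, for
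$i\le p'+s-2$, one has
\[
\mu^i(R)=\beta_i^R(R\lo_SB)+O(1)=\beta^S_i(B)+O(1)=\beta_i^S(J)+O(1).
\]
Modulo $t^{n+4}$ the polynomial $\Po^Q_T$ equals
$(1+t)\sum_i\chi_it^i$. In view of \eqref{Cnu}, for $3\le i\le n+3$ we
obtain
\[
\mu^{p'+i}(R)=(\chi_i+3\chi_{i-1}+3\chi_{i-2}+\chi_{i-3})\,\nu+O(1)
=(1+\kappa)^3\chi_i\,\nu+O(1).
\]
Hence, for $p\le i<p+n$, the ratio $\mu^i(R)/\mu^{i+1}(R)$ tends to
$\kappa>\lambda$ as $\nu\to\infty$.
\end{proof}

\begin{rmk}
Heitmann \cite{He} proved that a complete local ring of depth at least
$2$ that contains a field is the completion of a local unique
factorization domain. Completion preserves depth and Bass numbers. So
for $d\ge2$ the sequences in part (2) are also realized by unique
factorization domains, which need not be complete.
\end{rmk}

\appendix
\section*{Appendix. Modules over artinian complete intersections}
\stepcounter{section}

\noindent Here we construct the modules used in the proof of part (3).
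Their complete resolutions have bounded ranks over a long stretch,
except in three consecutive degrees. We keep the $O(1)$ notation, and
we set $\binom2i=0$ unless $0\le i\le2$.

The first step takes place over a regular ring. It uses the cone of an
idempotent in the manner of Thomason and Trobaugh \cite{TT}.

\begin{lem}\label{finite}
Let $Q=\kk[[x_1,\dots,x_e]]$ with $e\ge2$. For each $\nu\ge1$ there is a
free $Q$-complex $E$ in degrees $0,\dots,O(1)$, with homology of finite
length, such that $\beta_i^Q(E)=\binom2i\nu+O(1)$ for all $i$.
\end{lem}

\begin{proof}
Let $\mathcal U$ be the punctured spectrum of $Q$, and let $I_q$ be the
Koszul resolution of the ideal $(x_1^q,\dots,x_e^q)$. It has total rank
$2^e-1$, and it is isomorphic to $\mathcal O_{\mathcal U}$ in
$\D(\mathcal U)$. The \v Cech complex of $\mathcal U$ is the colimit of
the complexes $\Hom_Q(I_q,Q)$. Therefore, for bounded free complexes
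$E'$ and $E''$, every morphism $E'\to E''$ in $\D(\mathcal U)$ is
represented by a chain map $I_q\otimes_QE'\to E''$ for some $q$.

Take the complex from Lemma~\ref{T} with $\chi_0=\nu$ and
$\chi_1=\dots=\chi_{e+2}=e-1$, and let $T$ be its part in degrees at
most $e+2$. Set $T'=T_{\le1}$ and $T''=\Sigma^{-1}(T/T')$. The terms of
$T'$ have ranks $\nu$ and $\nu+e-1$, and $T''$ has total rank $O(1)$.
There is a triangle $T''\to T'\to T\to\Sigma T''$.

On $\mathcal U$ the complexes $T'$ and $T$ are isomorphic to vector
bundles $\mathcal Z'$ and $\mathcal Z$, placed in degrees $1$ and
$e+2$. The morphism $T'\to T$ thus lies in
$\HH^{e+1}(\mathcal U,\mathcal Z'^*\otimes\mathcal Z)$. This group is
zero, as $\mathcal U$ is covered by $e$ affine open sets. So $T'$ is a
direct summand of $T''$ in $\D(\mathcal U)$. The cone of the projection
of $T''$ onto the complementary summand is $T'\oplus\Sigma T'$.

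Represent this projection by a chain map
$\alpha\colon I_q\otimes_QT''\to T''$. Represent the resulting
isomorphism $\Cone\alpha\cong T'\oplus\Sigma T'$ by a chain map
\[
\beta\colon I_{q'}\otimes_Q\Cone\alpha\longrightarrow T'\oplus\Sigma T'.
\]
The complex $E=\Cone\beta$ is exact on $\mathcal U$. The source of
$\beta$ has total rank $O(1)$ and lies in degrees $0,\dots,O(1)$, so $E$
has the asserted Betti numbers.
\end{proof}

\begin{prp}\label{bump}
Fix integers $p,j,w\ge0$. For each $\nu\ge1$ there are an artinian
complete intersection local $\kk$-algebra $A$ with residue field $\kk$
and a finitely generated $A$-module $C\ne 0$, with minimal injective
resolution $U$, such that
\[
\beta^A_{p+i}(C)=\tbinom2i\nu+O(1)\ \text{ for } -p\le i\le j,
\qquad
\rank U_{-l}=O(1)\ \text{ for } 0\le l\le w.
\]
\end{prp}

\begin{proof}
Set $e=p+j+w+4$, and take $Q$ and $E$ from Lemma~\ref{finite}. The
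complex $E$ is isomorphic in $\D(Q)$ to a bounded complex $H$ of
modules of finite length. Indeed, the terms of its minimal injective
resolution are torsion modules. In that resolution, take the subcomplex
generated by finitely many cycles that generate the homology. Then,
going up in degree, adjoin finitely many elements of degree $i+1$ to
kill the surplus homology in degree $i$.

Choose $q\ge2$ such that each $x_l^q$ annihilates $H$, and set
$A=Q/(x_1^q,\dots,x_e^q)$. For every $A$-complex $Z$ with finitely
generated homology one has
\begin{equation}\label{shamash}
\Po^A_Z(t)\preccurlyeq\Po^Q_Z(t)/(1-t^2)^e.
\end{equation}
To see this, factor out one regular element at a time. If $R'\to R''$
is such a step, then there is a triangle
$\Sigma Z\to R''\lo_{R'}Z\to Z\to\Sigma^2Z$.

Write $(-)^\vee=\Hom_A(-,A)$. Over $Q$ one has
$H^\vee\simeq\Hom_Q(E,\Sigma^eQ)$, so \eqref{shamash} yields
\begin{equation}\label{Hdual}
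\beta^A_i(H^\vee)=O(1)\quad\text{for } i<e-2.
\end{equation}

One has $A\otimes_QE\simeq(A\lo_QA)\lo_AH$, and
$\Tor_i^Q(A,A)\cong A^{\binom ei}$ as $A$-bimodules. Truncating
$A\lo_QA$ above degree $j$ therefore gives a triangle of $A$-complexes
\[
Z'\longrightarrow A\otimes_QE\longrightarrow Z''\longrightarrow\Sigma Z'.
\]
Here $Z'$ is an iterated extension of complexes $\Sigma^iH$ with $i>j$,
and $Z''$ is an iterated extension of $O(1)$ complexes $\Sigma^iH$ with
$0\le i\le j$.

Let $F''$ and $I''$ be the minimal free and injective resolutions of
$Z''$; both are free complexes. As $Z'$ has no homology in degrees at
most $j$, one has
\[
\rank F''_i=\beta^Q_i(E)=\tbinom2i\nu+O(1)\quad\text{for } i\le j.
\]
By \eqref{Hdual} one has
\[
\rank I''_i=\beta^A_{-i}(Z''^\vee)=O(1)\quad\text{for } i>j+2-e.
\]
The complex $\Sigma^{-1}\Cone(F''\to I'')$ is an exact free complex.
Split off a contractible summand to obtain an exact minimal free
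complex $X$. The long exact homology sequence, after tensoring with
$\kk$, gives
\[
\rank X_i=\tbinom2i\nu+O(1)\quad\text{for } j+3-e\le i\le j.
\]
Let $C$ be the cokernel of $X_{-p+1}\to X_{-p}$. Then
$\beta^A_{p+i}(C)=\rank X_i$ for $i\ge-p$, and $U_{-l}=X_{-p-1-l}$ for
$l\ge0$. Since $-p-1-w=j+3-e$, the asserted estimates hold. Should $C$
be zero, replace it by $A$; this changes each of the numbers by at
most~$1$.
\end{proof}

\end{document}
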